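# A short proof of Girard's theorem on the cross number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Girard's main theorem on the cross number confines the order statistics of an extremal zero-sum free sequence to an explicit polytope. We prove it in full, directly from the definitions, in about fifteen lines. We also give a short self-contained proof of its principal application, a bound for the little cross number in terms of the rank and the number of prime divisors of the exponent. Girard's proof of that bound rests on the Alon–Dubiner theorem, which we replace by one polynomial identity in a group algebra.

## 1. Statements and previous work

### Notation

Let $G=C_{n_1}\oplus\dots\oplus C_{n_r}$ with $1<n_1\mid\dots\mid n_r=n$, and put $G_d=\{g\in G: dg=0\}$. Write $\omega(n)$ for the number of primes dividing $n$, and $P^-(n)$ for the least of them.

A sequence $S$ over $G$ has length $|S|$, sum $\sigma(S)$ and *cross number* $\mathsf k(S)=\sum_{g\in S}1/\operatorname{ord}(g)$, with terms counted with multiplicity. It is *zero-sum free* if no nonempty subsequence has sum $0$. The *little cross number* $\mathsf k(G)$ is the largest cross number of a zero-sum free sequence. A shortest zero-sum free sequence attaining it is called *dense*. If $G\cong\bigoplus_j C_{\nu_j}$ with prime powers $\nu_j$, put $\mathsf k^*(G)=\sum_j(1-1/\nu_j)$.

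For a finite abelian group $H$, let $\mathsf D(H)$ be the least $t$ such that every sequence of $t$ elements of $H$ has a nonempty zero-sum subsequence. Define $\eta(H)$ likewise, with the subsequence required to have length at most $\exp(H)$.

For $d'\mid d\mid n$, Girard defines

$$A_i=\gcd(d',n_i),\qquad B_i=\frac{\operatorname{lcm}(d,n_i)}{\operatorname{lcm}(d',n_i)},\qquad \upsilon_i=\frac{A_i}{\gcd(A_i,B_i)},\qquad G_{\upsilon(d',d)}=\bigoplus_{i=1}^r C_{\upsilon_i}.$$

### The results

**Theorem 1** (the main theorem of Girard [4]). *Let $S$ be a dense sequence over $G$, and let $x_d$ be the number of its terms of order $d$. Then*

- **(f)** $x_d\le\eta(G_{\upsilon(d',d)})-1$ *whenever $d'\mid d\mid n$ and $d'>1$;*
- **(g)** $\sum_{d'\mid d}x_{d'}\le\mathsf D(G_{\upsilon(d,d)})-1$ *whenever $d\mid n$;*
- **(h)** $\sum_{d\mid n}x_d/d\ge\mathsf k^*(G)$.

These are exactly the inequalities $f_d\ge0$, $g_d\ge0$ and $h\ge0$ that define Girard's polytope $\mathbb P_G\cap\mathbb H_G$.

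Girard's principal application is that $\mathsf k(G)=O_r(\omega(n))$, and that the conjecture $\mathsf k(G)=\mathsf k^*(G)$ holds asymptotically along two families of groups. We obtain these statements from one explicit inequality.

**Theorem 2.** *Let $q_1<\dots<q_l$ be the primes dividing $n$. Then*

$$0\le\mathsf k(G)-\mathsf k^*(G)\le4^r\sum_{j=1}^l\frac j{q_j}.$$

*In particular, $\mathsf k(G)\le(r+4^r)\,\omega(n)$.*

### Previous proofs

Dense sequences, and the device of merging several terms into their sum, go back to Krause and Zahlten [8], who proved $\mathsf k(C_n)\le2\omega(n)$.

To prove Theorem 1, Girard introduces two auxiliary invariants $\mathsf D_{(d',d)}(G)$ and $\eta_{(d',d)}(G)$. He evaluates them through a divisibility lemma and a proposition proved by lifting and projecting coordinates [4, §3], and then merges terms [4, §4]. The later amalgamation lemmas of He [6] and Kim [7] are cases of (f) with $d'$ prime, and Kim's proof quotes Girard's proposition. I know of no other proof of the full theorem.

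For the application, Girard also needs $\eta(C_p^r)=O_r(p)$. He takes this from Alon and Dubiner [1], whose proof combines eigenvalue estimates for Cayley graphs with sumset inequalities and gives a constant of the form $(Cr\log r)^r$. Zakharov [11] obtained the constant $4^r$ for $p$ sufficiently large in terms of $r$, by a much longer argument. Girard's numerical and asymptotic estimates further use Rosser's bound, the prime number theorem and a computation with the first 9333 primes.

### What is new

1. **The main theorem (§2).** We observe that $G_{\upsilon(d',d)}$ is simply the group $(d/d')G_d$. This makes both auxiliary invariants, the lemma and the proposition unnecessary. The merging step is the classical one.
2. **The application (§§3–4).** Theorem 2 is explicit and holds for every $G$. Its proof quotes no zero-sum theorem: we prove the required bound on $\eta(C_p^r)$ in half a page, for all $p$, with a constant below $4^r$.
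3. **The constants in ranks one and two (§5).** We recover them from the first nine primes and an elementary induction.

A recent preprint of Han and Zhang [5] concerns the Erdős–Ginzburg–Ziv problem for $C_n^r$. I have not been able to consult its text, so I make no priority claim for the bound in Lemma 3(b).

## 2. Proof of the main theorem

View $C_{n_i}$ as the subgroup $\langle1/n_i\rangle$ of $\mathbb Q/\mathbb Z$, so that $G_d=\bigoplus_i\langle1/\gcd(d,n_i)\rangle$. By definition, $\upsilon_i$ is the reduced denominator, and hence the order in $\mathbb Q/\mathbb Z$, of

$$\frac{B_i}{A_i}=\frac{\operatorname{lcm}(d,n_i)}{d'n_i}=\frac d{d'}\cdot\frac1{\gcd(d,n_i)}.$$

Therefore $G_{\upsilon(d',d)}\cong(d/d')G_d$.

**(f)** Put $e=d/d'<d$ and suppose that $x_d\ge\eta(eG_d)$. Apply the definition of $\eta$ to the elements $eg$, where $g$ runs over the terms of order $d$. Since $d'$ annihilates $eG_d$, we get a nonempty subsequence $T$ of at most $d'$ of these terms with $e\sigma(T)=0$. No single term of order $d$ is annihilated by $e$, so $|T|\ge2$. Moreover,

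$$\mathsf k(T)=\frac{|T|}d\le\frac1e\le\frac1{\operatorname{ord}\sigma(T)}.$$

Replacing $T$ by the single term $\sigma(T)$ thus shortens $S$, does not lower its cross number, and creates no new subsum. This contradicts density.

**(g)** The terms of order dividing $d$ form a zero-sum free sequence over $G_d\cong G_{\upsilon(d,d)}$.

**(h)** Taking $\nu_j-1$ copies of a generator of each $C_{\nu_j}$ gives a zero-sum free sequence of cross number $\mathsf k^*(G)$. Hence $\mathsf k(S)\ge\mathsf k^*(G)$. ∎

This completes the proof of Theorem 1. The remaining sections concern its applications.

## 3. Short zero-sums without the Alon–Dubiner theorem

**Lemma 3.** *Let $p$ be prime, $r\ge1$ and $V=C_p^r$.*

- **(a)** $\mathsf D(V)\le r(p-1)+1$.
- **(b)** *Every sequence of $\binom{2r}r(p-1)+1$ elements of $V$ has a zero-sum subsequence of length exactly $p$.*
- **(c)** $\eta(V)\le\left(\binom{2r}r-1\right)(p-1)+1$.

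Part (a) and its proof are Olson's [9]. The proof of (b) draws on two known ideas. One is summation over all $p$-subsets of $2p-1$ objects, as in a classical proof of the Erdős–Ginzburg–Ziv theorem (see [2]). The other is to exploit the small codimension of a power of the augmentation ideal, as Petrov does in [10]. The dimension $\binom{2r-1}r$ also appears in Zakharov's bound for the weak Erdős–Ginzburg–Ziv constant [11].

*Proof.* Let $R=\mathbb F_p[V]$ be the group algebra, with basis $X^v$ for $v\in V$. Fix a basis $v_1,\dots,v_r$ of $V$ and put $y_j=X^{v_j}-1$. The $y_j$ generate $R$ as an algebra and satisfy $y_j^p=0$. The ideal $I=(y_1,\dots,y_r)$ contains every $X^v-1$, and

$$I^{r(p-1)+1}=0,\qquad \dim R/I^r\le m:=\binom{2r-1}r=\frac12\binom{2r}r.$$

Indeed, a monomial in the $y_j$ of degree greater than $r(p-1)$ is divisible by some $y_j^p$, and there are $m$ monomials of degree less than $r$.

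**(a)** For any $r(p-1)+1$ terms $a$, the product $\prod(1-X^a)$ vanishes. If these terms were zero-sum free, the coefficient of $X^0$ in the product would be $1$.

**(b)** The sequence has $(2p-2)m+1$ terms. Associate to each term $a$ the image of $X^a$ in $R/I^r$. Remove a batch of at most $m$ terms whose images span the images of all terms present. Repeat with the remaining terms until $2p-2$ batches have been removed. Some term $z$ is left, and we let it form batch number $2p-1$ by itself.

The term $z$ was present at every step. So for each $i$ there is an $\mathbb F_p$-linear combination $u_i$ of the elements $X^a$, with $a$ in batch $i$, such that

$$u_i=X^z+h_i,\qquad h_i\in I^r.$$

A product of $p$ of the $h_i$ lies in $I^{rp}=0$. Hence, when we expand

$$F(t)=\prod_{i=1}^{2p-1}(t-u_i)=\prod_{i=1}^{2p-1}\bigl((t-X^z)-h_i\bigr)\in R[t],$$

every nonzero summand contains at least $p$ factors $t-X^z$. But $(t-X^z)^p=t^p-1$. Thus $F(t)=(t^p-1)Q(t)$, where $Q$ is monic of degree $p-1$. Comparing coefficients of $t^{p-1}$ gives

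$$\sum_{\substack{J\subseteq\{1,\dots,2p-1\}\\|J|=p}}\ \prod_{i\in J}(-u_i)=-X^0.$$

The left side is a linear combination of elements $X^{\sigma(T)}$, where $T$ consists of one term from each of $p$ different batches. So one such $T$ has sum $0$.

**(c)** Append $p-1$ zeros to the sequence and apply (b). The resulting zero-sum subsequence contains between $1$ and $p$ original terms. ∎

## 4. Proof of Theorem 2

The lower bound is (h). For the upper bound, put, as in [4],

$$\alpha(n)=\sum_{d\mid n,\ d>1}\frac{P^-(d)-1}d,\qquad\beta(n)=\sum_{j=1}^l\Bigl(1-\frac1{q_j}\Bigr).$$

Thus $\alpha(n)-\beta(n)$ is the part of the first sum with $d$ composite. Let $c$ be any constant such that $\eta(C_p^r)\le c(p-1)+1$ for all primes $p$. By Lemma 3(c), we may take $c=\binom{2r}r-1<4^r/2$.

Apply Theorem 1 to a dense sequence, noting that $x_1=0$.

- If $d=p$ is prime, write $G_p\cong C_p^{r_p}$. Then (g) and Lemma 3(a) give $x_p\le r_p(p-1)$.
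- If $d$ is composite, put $p=P^-(d)$. The group $(d/p)G_d$ has exponent $p$ and embeds in $C_p^r$. So (f) with $d'=p$ gives $x_d\le c(p-1)$.

Dividing by $d$ and summing, we get

$$\mathsf k(G)\le\sum_{p\mid n}r_p\Bigl(1-\frac1p\Bigr)+c\bigl(\alpha(n)-\beta(n)\bigr).\tag{1}$$

The first sum is at most $\mathsf k^*(G)$, because exactly $r_p$ of the $\nu_j$ are powers of $p$. It remains to show that $\alpha(n)-\beta(n)\le2\sum_j j/q_j$.

Let $a_j$ be the sum of $(P^-(d)-1)/d$ over all integers $d>1$ whose prime factors are among $q_1,\dots,q_j$. Then $a_0=0$ and $\alpha(n)\le a_l$. The powers of $q_j$ contribute $1$ to $a_j$. Every other integer occurring in $a_j$ is uniquely $dq_j^k$ with $k\ge0$ and $d$ occurring in $a_{j-1}$, and its least prime factor is $P^-(d)$. Therefore

$$a_j=1+a_{j-1}+\frac{a_{j-1}}{q_j-1}.\tag{2}$$

Since $q_j\ge2j-1$, the inequality $a_{j-1}\le2j-2$ implies

$$\frac{a_{j-1}}{q_j-1}\le\frac{2j-2}{q_j-1}\le\frac{2j-1}{q_j}\le1,$$

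and hence $a_j\le2j$. By induction these inequalities hold for all $j$. Summing (2) gives $a_l\le l+\sum_j(2j-1)/q_j$. Subtracting $\beta(n)=l-\sum_j1/q_j$ gives the required estimate.

The last assertion of the theorem follows from $\mathsf k^*(G)\le rl$ and $j\le q_j$. ∎

## 5. Girard's asymptotic and numerical results

### Asymptotics

Put $\varepsilon(n)=\sum_j j/q_j$ and $L=\sum_i\omega(n_i)$. The number $L$ counts the summands $C_{\nu_j}$, so $L-r\sum_j1/q_j\le\mathsf k^*(G)\le L$. Theorem 2 therefore gives

$$|\mathsf k(G)-L|\le4^r\varepsilon(n).$$

Clearly $\varepsilon(n)\le\omega(n)^2/P^-(n)$. If $p_j$ denotes the $j$th prime, then also $\varepsilon(n)\le\sum_{j\le l}j/p_j=o(l)$, since the primes have density zero. This proves the following.

**Corollary 4.** *For groups of bounded rank:*

1. $\mathsf k(G)=\sum_i\omega(n_i)+o(1)$ *as $\omega(n)^2/P^-(n)\to0$;*
2. $\mathsf k(G)=\sum_i\omega(n_i)+o(\omega(n))$ *as $\omega(n)\to\infty$.*

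In [4], the first statement is proved when the $\omega(n_i)$ are fixed and $\gcd(n_i,n/n_i)=1$ for all $i$. The second is proved there for $G=C_n^r$.

Let $\mathsf K(G)$ be the largest cross number of a minimal zero-sum sequence. Girard's companion statements for $\mathsf K(G)$ and $\mathsf D(G)$ follow, as in [4], from the standard inequalities [3, Proposition 5.1.8]

$$\mathsf k(G)\le\mathsf K(G)\le\mathsf k(G)+\frac1{P^-(n)},\qquad\mathsf D(G)\le n\,\mathsf k(G)+1.$$

### Ranks one and two

For $r=1$, Lemma 3(c) allows $c=1$.

For $r=2$ we may take $c=3$, by the following argument of Olson [9]. Given $3p-2$ terms $a\in C_p^2$, apply Lemma 3(a) to the terms $(a,1)\in C_p^3$. This yields a zero-sum subsequence $T$ of length $p$ or $2p$. In the second case, any $2p-1$ terms of $T$ contain a nonempty zero-sum subsequence. Either that subsequence or its complement in $T$ has length at most $p$.

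Thus (1) gives $\mathsf k(G)\le\alpha(n)$ in rank one and $\mathsf k(G)\le3\alpha(n)-\beta(n)$ in rank two.

Let $\alpha_l$ and $\beta_l$ be the values of $a_l$ and $\beta(n)$ when $q_j=p_j$ for all $j$, and put $\gamma_l=3\alpha_l-\beta_l$. Since $q_j\ge p_j$ in general, we have $\alpha(n)\le\alpha_l$ and $3\alpha(n)-\beta(n)\le\gamma_l$. Recursion (2) gives, to three decimals:

| $l$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|
| $\alpha_l/l$ | 1.000 | 1.250 | 1.375 | 1.453 | 1.479 | 1.502 | 1.510 | 1.520 | **1.524** |
| $\gamma_l/l$ | 2.500 | 3.167 | 3.469 | 3.653 | 3.690 | 3.729 | 3.732 | **3.742** | 3.738 |

Put $\kappa_1=\alpha_9/9$ and $\kappa_2=\gamma_8/8$. These are Girard's constants.

**Corollary 5** (Girard [4]). *If $r\in\{1,2\}$, then $\mathsf k(G)\le\kappa_r\,\omega(n)$.*

*Proof.* We show by induction that $\alpha_l\le\kappa_1l$ and $\gamma_l\le\kappa_2l$. The table covers $l\le9$.

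For $l\ge10$ we have $p_l-1\ge3(l-1)$. Indeed, this holds for $p_{10}=29$ and $p_{11}=31$, and $p_{l+2}\ge p_l+6$ because these primes are $\pm1$ modulo $6$. The induction hypothesis then gives $\alpha_{l-1}/(p_l-1)\le\kappa_1/3$. By (2),

$$\alpha_l-\alpha_{l-1}\le1+\frac{\kappa_1}3<\kappa_1,\qquad\gamma_l-\gamma_{l-1}\le2+\kappa_1+\frac1{29}<\kappa_2.$$

This completes the induction. ∎
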